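# Dynamical zeta functions beyond the Baladi–Keller–Ruelle disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for the transfer operator of any piecewise injective map with a summable, possibly matrix-valued, weight. For interval maps it replaces the radius $1/\theta$ in the theorem of Baladi, Keller and Ruelle by a radius that is never smaller and can be arbitrarily larger. It also extends that theorem to countably many branches and to weights of bounded $p$-variation, with a sharp radius. Further consequences are continuation theorems for non-Markov piecewise smooth expanding maps in every dimension, and for Hölder weights on arbitrary subshifts.

## 1. Previously known results

Let $f$ be a piecewise monotone interval map with finitely many branches, and let $g$ have bounded variation. Put
$$L\phi(x)=\sum_{fy=x}g(y)\phi(y),\qquad g_n(x)=g(f^{n-1}x)\cdots g(x),\qquad \theta=\lim_n\,(\sup|g_n|)^{1/n}.$$
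For an invariant set $S$ of periodic points, put
$$\zeta_S(z)=\exp\sum_{N\ge1}\frac{z^N}{N}\sum_{x\in S,\ f^Nx=x}g_N(x).$$
We write $\zeta$ when $S$ contains all periodic points.

For a generating partition, Baladi and Keller [BK] proved that $1/\zeta$ is holomorphic in $|z|<1/\theta$, and that its zeros there are the inverse eigenvalues of $L$ on $BV$. Ruelle [R94] removed the generating hypothesis by using a *representative set* $S$. Up to finitely many exceptions, such a set contains one point, of the same period, for each itinerary of a periodic point. See [BR96] for the approach through kneading operators and [K89] for Markov extensions of piecewise invertible systems.

The best related results known to me are the following.

* **Larger discs** are known under extra structure: Hölder weights on subshifts of finite type (Haydn [H]), smooth expanding systems without discontinuities (Ruelle [R76, R90]), and piecewise constant weights, for which there is a finite kneading determinant [BR94].
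* **Bounded $p$-variation.** Keller [K85] proved quasi-compactness. I know of no corresponding theorem for zeta functions.
* **Non-Markov piecewise smooth interval maps.** Butterley, Canestrari and Jain [BCJ] showed that the best possible essential spectral radius is governed by the weight along the orbits of the discontinuities. I know of no corresponding continuation of $\zeta$ for general smooth weights.
* **Higher dimension.** Buzzi and Keller [BuK] treated piecewise affine expanding maps with $g=|\det Df|^{-1}$. Baladi and Castorrini [BC, §1.2] record this as the only result linking poles to spectrum for higher-dimensional piecewise expanding maps. For $g=1$, Buzzi [Bu10] obtained meromorphy without a spectral interpretation.
* **Subshifts.** For $g=1$, Buzzi [Bu05] continued $\zeta$ to the radius given by the constraint entropy. He noted that the weighted case was not proved.

## 2. New results

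### 2.1 The general theorem

Let $X$ be a nonempty set with a finite or countable partition $(X_a)_{a\in A}$. Let $f:X\to X$ be injective on each $X_a$. Let $V$ be a finite-dimensional complex Hilbert space, and let $g:X\to\operatorname{End}V$ satisfy
$$M:=\sum_a\sup_{X_a}|g|<\infty .$$
Define $L$ and $g_n$ as above, with $g_0=I$. The scalar case is $V=\mathbb C$.

For a word $w=a_1\cdots a_n$, put
$$[w]=\{x: f^{i-1}x\in X_{a_i}\text{ for }1\le i\le n\},\qquad Y_w=f^n[w],\qquad W(w)=\sup_{[w]}|g_n|.$$
The empty word has cylinder $X$, and suprema over the empty set are $0$. For $x\in Y_w$, let $wx$ be the unique point of $[w]$ with $f^n(wx)=x$. Define
$$G_w(x)=g_n(wx),\qquad L_w\phi(x)=G_w(x)\phi(wx)\qquad(x\in Y_w),$$
and let both vanish off $Y_w$. Then $L_{uv}=L_vL_u$ and $L^n=\sum_{|w|=n}L_w$.

For $\phi$ with values in $V$ or $\operatorname{End}V$, put
$$\omega_w(\phi)=\sup_{x,y\in[w]}\big|g_{|w|}(x)\big(\phi(x)-\phi(y)\big)\big|,\qquad \Omega_n(\phi)=\sum_{|w|=n}\omega_w(\phi).$$
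Our replacement for $\theta$ is
$$\boxed{\ \theta_*=\limsup_{n\to\infty}\Big(\sum_a\Omega_n(G_a)\Big)^{1/n}.\ }$$
Thus a cylinder counts only in proportion to the oscillation of the branch weights $G_a$ on it. Clearly
$$\theta_*\le\Theta:=\lim_n\Big(\sum_{|w|=n}W(w)\Big)^{1/n}\le M.$$

Let $\mathcal B_r$ be the space of functions $\phi:X\to V$ for which
$$\|\phi\|_r=\sup|\phi|+\sum_{n\ge0}r^{-n}\Omega_n(\phi)<\infty .$$

Call a number $\gamma_w$ *allowed* if it lies in the closure of $\{\operatorname{tr}G_w(x):x\in[w]\}$. If $[w]=\emptyset$, the only allowed value is $0$. For $|w|=N$, two observations connect this with periodic points:

* **(P1)** If $x\in[w]$ and $f^Nx=x$, then $\operatorname{tr}g_N(x)$ is allowed.
* **(P2)** If $[w]\not\subset Y_w$, then $0$ is allowed.

**Theorem A.** *Let $r>\theta_*$. Then $L$ is bounded on the Banach space $\mathcal B_r$, with essential spectral radius at most $r$. For every $\rho>r$, uniformly over all allowed choices,*
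$$\sum_{|w|=N}\gamma_w=\sum_{|\lambda|>\rho}\lambda^N+O(\rho^N),\tag{1}$$
*where $\lambda$ runs over the eigenvalues of $L$ with algebraic multiplicity. Consequently*
$$\Delta(z)=\exp\Big(-\sum_{N\ge1}\frac{z^N}{N}\sum_{|w|=N}\gamma_w\Big)$$
*extends holomorphically to $|z|<1/\theta_*$. Its zeros in $|z|<1/r$ are exactly the inverses of the eigenvalues of modulus greater than $r$, with the same multiplicities.*

No topology, expansion, Markov property or generating property is assumed.

### 2.2 Interval maps

Let $X$ be a compact interval and let the $X_a$ be finitely or countably many intervals. Let $f$ be continuous and strictly monotone on each $X_a$. Let $1\le p<\infty$ and $1/p+1/q=1$. Write
$$\operatorname{var}_p(\phi;J)=\sup_{x_0<\dots<x_l\text{ in }J}\Big(\sum_i|\phi(x_i)-\phi(x_{i-1})|^p\Big)^{1/p},\qquad \|\phi\|_{p,J}=\sup_J|\phi|+\operatorname{var}_p(\phi;J).$$
The space $BV_p$ has norm $\|\cdot\|_{p,X}$. Assume that $g$ is scalar and $\sum_a\|g\|_{p,X_a}<\infty$. Set
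$$\theta_p=\lim_n\|W\|_{\ell^q(A^n)}^{1/n}.$$
Then $\theta_1=\theta$ and $\theta_p\le\theta^{1/p}\Theta^{1/q}$.

As usual, we adjoin one-sided *germs* $x^\pm$. A germ lies in an interval if a corresponding punctured one-sided neighbourhood of $x$ does. If a germ lies in some $X_a$, then $f$ maps it to a germ and $g$ has a limit along it.

Consider the periodic shift orbits that occur as itineraries of periodic points or periodic germs. For each, choose one orbit with that itinerary and the same least period, consisting of points if possible. Section 5 shows that this can be done. Let $\hat S$ be the union of the chosen orbits.

**Theorem B.**

1. *We have $\theta_*\le\theta_p$. The function $1/\zeta_{\hat S}$ is holomorphic in $|z|<1/\theta_*$, with zeros as in Theorem A.*
2. *On $BV_p$, the essential spectral radius of $L$ is at most $\theta_p$. The zeros of $1/\zeta_{\hat S}$ in $|z|<1/\theta_p$ are the inverse eigenvalues of $L$ on $BV_p$ in that disc, with multiplicity.*
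3. *In the setting of [R94], for every representative set $S$ one can choose $\hat S$ so that $\zeta_S/\zeta_{\hat S}$ is rational and has no zeros or poles in $|z|<1/\theta$. Thus Ruelle's theorem follows, and $\zeta_S$ is meromorphic in $|z|<1/\theta_*$.*
4. *There is a continuous three-branch map with the following properties.*
   * *For every $p$, some $g\in BV_p$ has $\theta_*=\theta_p$, and $|z|=1/\theta_p$ is a natural boundary of $\zeta$.*
   * *For every $b\in(0,1)$, some $g\in BV$ has $\theta=1$ and $\theta_*=b$. Its zeta function has a pole in $1<|z|<1/b$ and the natural boundary $|z|=1/b$.*

### 2.3 Piecewise smooth expanding maps

Let $X\subset\mathbb R^d$ be bounded, $A$ finite and $g$ scalar. Write $s=k+\alpha$, where $k\ge0$ is an integer and $0<\alpha\le1$. Here $C^s$ means that the derivatives of order at most $k$ are bounded and $\alpha$-Hölder. Let $U_a$ be the open $\varepsilon$-neighbourhood of $Y_a$, for some $\varepsilon>0$. Assume:

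* the inverse branch $Y_a\to X_a$ extends to a $\kappa$-Lipschitz map $\psi_a:U_a\to\mathbb R^d$, where $0<\kappa<1$;
* $G_a|_{Y_a}$ extends to a function $h_a\in C^s(U_a)$;
* if $s>1$, then also $\psi_a\in C^{s+1}$ and $\inf|g|>0$.

Put $\psi_w=\psi_{a_1}\circ\dots\circ\psi_{a_n}$ and $\partial=\bigcup_a\partial Y_a$. Call $w$ a *boundary word* if the closed convex hull of $[w]$ meets $\partial$. Set
$$\Theta_\partial=\limsup_n\Big(\sum_{|w|=n,\ w\text{ boundary}}W(w)\Big)^{1/n},\qquad R=\frac1{\max(\kappa^s\Theta,\ \Theta_\partial)} .$$

**Theorem C.** *If $s\le1$, then $1/\zeta$ is holomorphic in $|z|<R$, with zeros as in Theorem A.*

*If $s>1$, then $\zeta$ is meromorphic in $|z|<R$. Moreover,*
$$\Delta^\flat(z)=\exp\Big(-\sum_N\frac{z^N}N\sum_{|w|=N}\ \sum_{x\in[w],\,f^Nx=x}\frac{g_N(x)}{\det(I-D\psi_w(x))}\Big)$$
*is holomorphic there. Its zeros are the inverse eigenvalues, in the sense of Theorem A, of the transfer operator on $k$-jets defined in §6.*

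**Corollary 1.** *Let $f$ be an interval map with finitely many branches. Suppose that on each $X_a$, both $f$ and $g$ extend to $C^\infty$ functions near $\overline{X_a}$, with $|f'|>1$ and $g\neq0$. Put*
$$\Lambda=\max_\xi\ \limsup_n|g_n(\xi)|^{1/n}\le\theta,$$
*where $\xi$ runs over the finitely many points and germs of $X$ based at endpoints of the intervals $f(X_a)$. Then $\zeta$ is meromorphic in $|z|<1/\Lambda$.*

So the supremum over all orbits in $\theta$ is replaced by a maximum over finitely many orbits. The radius is sharp: for $x\mapsto\beta x \bmod 1$ and $g=1$, the unit circle is a natural boundary for almost every $\beta>1$ [FLP].

To see the gain, take $f(x)=\beta\min(x,1-x)$ and $g(x)=e^{-t(x-x_*)^2}$, where $t>0$ and $x_*=\beta/(1+\beta)$ is the interior fixed point. Then $\theta=1$ and $\Lambda=e^{-t\delta}$, with
$$\delta=\min\Big(x_*^2,\ \liminf_n\frac1n\sum_{i<n}\big(f^i(\tfrac12)-x_*\big)^2\Big).$$
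For almost every $\beta\in(\sqrt2,2)$, the orbit of $\frac12$ equidistributes for the absolutely continuous invariant measure [Br], so $\delta>0$. The radius therefore improves from $1$ to $e^{t\delta}$.

**Corollary 2.** *In Theorem C, let $s\le1$. Suppose the $\psi_a$ are injective and continuously differentiable, and $h_a=|\det D\psi_a|$ is bounded away from $0$. Suppose the $\delta$-neighbourhood of $\partial$ has volume $O(\delta)$ as $\delta\to0$. Let $m_l$ be the largest number of $l$-cylinders whose closures have a common point, and let $m=\inf_l m_l^{1/l}$. Then $R\ge\kappa^{-s}/m$.*

This gives a theorem of Buzzi–Keller type for nonlinear maps. The eigenvalues are those on $\mathcal B_r$; I do not identify them with eigenvalues on multidimensional $BV$.

### 2.4 Subshifts

Let $f$ be the shift on a one-sided subshift $X$ over a finite alphabet. Call $w$ *cut* if, for some $a$, the cylinder $[w]$ meets both $Y_a$ and its complement. Equivalently, $aw$ is a left constraint in the sense of [Bu05]. Define $\Theta_{\rm cut}$ like $\Theta_\partial$, summing over cut words.

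**Corollary 3.** *Let $g$ be scalar, with oscillation $O(\eta^n)$ on $n$-cylinders, where $0<\eta<1$. Then $1/\zeta$ is holomorphic in $|z|<1/\max(\eta\Theta,\Theta_{\rm cut})$, with zeros as in Theorem A.*

This supplies, for Hölder weights, the weighted continuation left open in [Bu05].

**Origin of the methods.** Evaluating $L^n1_{[w]}$ at reference points comes from Haydn and Ruelle [H, R90] and is used in [BK]. Splitting a high iterate into a nuclear part and a small part is standard; see for example [BT]. Taylor polynomials and differential forms are used as in [R76, R90]. The new ingredients are the branchwise estimate (B3), the comparison (3), and the weighted oscillations $\omega_w$, for which (B3) holds with no regularity hypothesis.

## 3. An abstract trace formula

**Proposition.** *In the setting of §2.1, let $r>0$. Let $\mathcal B$ be a Banach space of functions $X\to V$ that contains the constants, is preserved by each $L_a$, and satisfies $\sup|\phi|\le\|\phi\|$. Suppose there is a constant $C$ such that, for all $\phi\in\mathcal B$, all $n\ge0$ and all choices of $x_w\in[w]$:*

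* **(B1)** $\ \sum_a\|L_a\phi\|\le C\|\phi\|$;
* **(B2)** $\ \Omega_n(\phi)\le Cr^n\|\phi\|$;
* **(B3)** $\ \sum_{|w|=n,\,[w]\neq\emptyset}\|L_w(\phi-\phi(x_w))\|\le Cr^n\|\phi\|$.

*Then $L$ has essential spectral radius at most $r$ on $\mathcal B$, and (1) holds for its eigenvalues on $\mathcal B$ and every $\rho>r$. The function $\Delta$ is holomorphic in $|z|<1/r$, and its zeros there are the inverse eigenvalues, with multiplicity.*

**Proof.** Let $(e_i)$ be an orthonormal basis of $V$. Operators act on matrix-valued functions $H$ column by column, and we put $\|H\|=\sum_i\|He_i\|$. In particular, $G_w=L_wI$.

*Step 1: splitting an iterate.* Fix $\sigma\in(r,\rho)$ and $n\ge1$ with $Cr^n\le\sigma^n$. For each block $b\in A^n$, fix $y_b\in[b]$, or any point of $X$ if $[b]$ is empty. Put
$$K_b\phi=G_b\,\phi(y_b),\qquad B_b=L_b-K_b,\qquad K=\sum_bK_b,\qquad B=\sum_bB_b .$$
Each $B_b$ kills constants. By (B1) and (B3),
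$$\Gamma:=\sum_b\|G_b\|<\infty,\qquad \sum_b\|B_b\phi\|\le\sigma^n\|\phi\| .$$
Thus $L^n=K+B$, where $K$ is a norm limit of finite rank operators and $\|B\|\le\sigma^n$. Since $\sigma$ can be arbitrarily close to $r$, the essential spectral radius is at most $r$.

Let $\Pi$ be the finite rank spectral projection of $L$ for $\{|\lambda|\ge\sigma\}$. Then $\|(1-\Pi)L^l\|=O(\sigma^l)$. Below, implied constants may depend on $n$ and $\sigma$, but not on $N$ or on the points $x_w$.

*Step 2: expanding each word.* It suffices to prove (1) uniformly for $\gamma_w=\operatorname{tr}G_w(x_w)$ with $x_w\in[w]$, since a uniform bound passes to closures. If $[w]=\emptyset$, choose $x_w$ in the cylinder of the longest prefix of $w$ whose cylinder is nonempty; then $G_w(x_w)=0$. In all cases, $x_w\in[u]$ for every prefix $u$ of $w$ with $[u]\ne\emptyset$.

Write $N=mn+j$ with $0\le j<n$; we may assume $m\ge1$. Write each word of length $N$ as $w=b_1\cdots b_mc$, with $|b_i|=n$ and $|c|=j$. Telescoping gives
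$$L_{b_m}\cdots L_{b_1}=B_{b_m}\cdots B_{b_1}+\sum_{k=1}^mB_{b_m}\cdots B_{b_{k+1}}K_{b_k}L_{b_{k-1}}\cdots L_{b_1}.$$
Apply this to the constant $I$, and then apply $L_c$. The first term vanishes, so
$$G_w(x)=\sum_{k=1}^mH_v(x)\,G_u(y_{b_k}).\tag{2}$$
In the $k$-th term, $w=uv$ and
$$u=b_1\cdots b_{k-1},\qquad v=b_k\cdots b_mc,\qquad H_v=L_cB_{b_m}\cdots B_{b_{k+1}}G_{b_k}.$$
For fixed $k$, summing successively over $c,b_m,\dots,b_k$ gives
$$\sum_v\|H_v\|\le C^j\sigma^{n(m-k)}\Gamma .$$

*Step 3: moving the prefix to the other end.* With $y=y_{b_k}$, we claim that
$$\big|\operatorname{tr}\big(H_v(x_w)G_u(y)\big)-\operatorname{tr}(L_uH_v)(y)\big|\le\sum_i\omega_u(H_ve_i).\tag{3}$$
If $y\notin Y_u$, both traces vanish. Otherwise $uy$ and $x_w$ both lie in $[u]$. By cyclicity of the matrix trace, the left side then equals
$$\big|\operatorname{tr}\big[g_{|u|}(uy)\big(H_v(uy)-H_v(x_w)\big)\big]\big|,$$
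and (3) follows.

By (B2), for fixed $k$ the right side of (3), summed over $u$ and $v$, is at most
$$C\sigma^{n(k-1)}\sum_v\|H_v\|=O(\sigma^N).$$

For a bounded operator $T$ on $\mathcal B$, define
$$\tau(T)=\sum_{b\in A^n}\operatorname{tr}(TG_b)(y_b),\qquad\text{so that}\qquad|\tau(T)|\le\Gamma\|T\|.$$
Take traces in (2) at $x=x_w$, apply (3), and sum over $w$. All sums converge absolutely, and we obtain
$$\sum_{|w|=N}\gamma_w=\sum_{k=1}^m\tau\big(L^{n(k-1)+j}B^{m-k}\big)+O(N\sigma^N).\tag{4}$$

*Step 4: extracting the eigenvalues.* Inserting $\Pi$ on the left of each operator in (4) changes each term by $O(\sigma^N)$.

For a rank one operator $T=\ell(\cdot)\phi$, we have
$$\tau(T)=\sum_b\ell\big(G_b\phi(y_b)\big)=\ell(K\phi)=\operatorname{Tr}(TK).$$
Hence $\tau(T)=\operatorname{Tr}(TK)$ for every $T$ of finite rank. Using cyclicity for finite rank operators, and the fact that $\Pi$ commutes with $L$, we get
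$$\sum_{k=1}^m\tau\big(\Pi L^{n(k-1)+j}B^{m-k}\big)=\operatorname{Tr}\Big(\Pi L^j\sum_{k=1}^mB^{m-k}KL^{n(k-1)}\Big)=\operatorname{Tr}\big(\Pi L^j(L^{nm}-B^m)\big).$$
Also $|\operatorname{Tr}(\Pi L^jB^m)|\le\operatorname{rank}\Pi\cdot\|\Pi L^jB^m\|=O(\sigma^N)$. Therefore
$$\sum_{|w|=N}\gamma_w=\operatorname{Tr}(\Pi L^N)+O(N\sigma^N),$$
which implies (1).

Finally, (1) gives $\Delta(z)=e^{F(z)}\prod_{|\lambda|>\rho}(1-\lambda z)$, with $F$ holomorphic in $|z|<1/\rho$. Let $\rho\downarrow r$. ∎

## 4. Proof of Theorem A

Each $\omega_w$ is a seminorm that is continuous for the supremum norm. Hence $\mathcal B_r$ is complete, by Fatou's lemma. It contains the constants, and (B2) holds by definition.

Put $c_l=\sum_a\Omega_l(G_a)$ and $Q=\sum_{l\ge0}r^{-l}c_l$. Then $Q<\infty$, because $r>\theta_*$.

For every bounded $\phi$, letter $a$ and word $u$, we have
$$\omega_u(L_a\phi)\le\omega_{au}(\phi)+\omega_u(G_a)\sup|\phi|.\tag{5}$$
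To prove this, take $x,y\in[u]$ and consider three cases.

* If both lie in $Y_a$, then
$$L_a\phi(x)-L_a\phi(y)=G_a(x)\big(\phi(ax)-\phi(ay)\big)+\big(G_a(x)-G_a(y)\big)\phi(ay).$$
Here $ax,ay\in[au]$ and $g_{|u|}(x)G_a(x)=g_{|u|+1}(ax)$.
* If exactly one of them, call it $x'$, lies in $Y_a$, the difference is $(G_a(x)-G_a(y))\phi(ax')$.
* If neither lies in $Y_a$, the difference is zero.

Multiplying on the left by $g_{|u|}(x)$ gives (5) in each case.

Multiply (5) by $r^{-|u|}$ and sum over $u$ and $a$. Adding the supremum norms gives
$$\sum_a\|L_a\phi\|_r\le(M+r+Q)\|\phi\|_r,$$
which is (B1).

Since $L_{va}=L_aL_v$, induction on $|w|$ using (5) yields
$$\omega_u(L_w\phi)\le\omega_{wu}(\phi)+\sum_{w=w'aw''}\omega_{w''u}(G_a)\,\sup|L_{w'}\phi|.\tag{6}$$
The sum is over the $|w|$ ways to single out a letter $a$ of $w$.

Apply (6) to $\phi_w=\phi-\phi(x_w)$. We have $\omega_{wu}(\phi_w)=\omega_{wu}(\phi)$. For every prefix $w'$ of $w$, including $w$ itself, $x_w$ lies in $[w']$, so
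$$\sup|L_{w'}\phi_w|\le\omega_{w'}(\phi).$$
Consequently
$$\sum_{|w|=n}\|L_w\phi_w\|_r\le\Omega_n(\phi)+\sum_{l\ge0}r^{-l}\Omega_{n+l}(\phi)+\sum_{i+j=n-1}\Omega_i(\phi)\sum_{l\ge0}r^{-l}c_{j+l}.$$
The last inner sum is at most $r^jQ$. The right side is therefore at most $(2+Q/r)\,r^n\|\phi\|_r$, which is (B3).

The Proposition now applies for every $r>\theta_*$, and Theorem A follows. ∎

## 5. Proof of Theorem B

### The space $BV_p$

Fix $r>\theta_p$. Cylinders are intervals, and $f^n:[w]\to Y_w$ is a monotone homeomorphism. The norm $\|\cdot\|_{p,J}$ is submultiplicative and invariant under monotone changes of variable. Extension by zero multiplies it by at most $3$. Hence
$$\|L_w\phi\|_{p,X}\le3\,\|g_n\|_{p,[w]}\,\|\phi\|_{p,[w]}.\tag{7}$$
For $n=1$ this gives (B1).

The identity
$$g_n(x)-g_n(y)=\sum_{i<n}g_i(x)\big(g(f^ix)-g(f^iy)\big)g_{n-i-1}(f^{i+1}y)$$
and Minkowski's inequality give
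$$\|g_n\|_{p,[w]}\le W(w)+\sum_{w=w'aw''}W(w')\,\|g\|_{p,X_a}\,W(w'').$$
Choose $r'\in(\theta_p,r)$. As a function of $w$, the right side has $\ell^q(A^n)$ norm $O((n+1)r'^{\,n})=O(r^n)$.

We also have
$$\omega_w(\phi)\le W(w)\operatorname{var}_p(\phi;[w]),\qquad \|\phi-\phi(x_w)\|_{p,[w]}\le2\operatorname{var}_p(\phi;[w]).$$
Since the $n$-cylinders are disjoint intervals,
$$\sum_{|w|=n}\operatorname{var}_p(\phi;[w])^p\le\operatorname{var}_p(\phi;X)^p.$$
Hölder's inequality and (7) now give (B2) and (B3) for $BV_p$.

In particular, $\sum_a\Omega_n(G_a)\le Cr^n\sum_a\|G_a\|_{p,X}=O(r^n)$. Thus $\theta_*\le\theta_p$.

### Periodic points

We first show that $\hat S$ exists. Let $v$ be a word that is not a power of a shorter word. Let $\xi$ be a periodic point or germ with itinerary $v^\infty$, and put $F=f^{|v|}|_{[v]}$.

If $F$ is increasing, then $F\xi=\xi$, since an increasing map of an ordered set fixes its periodic elements. If $F$ is decreasing, take $x\in[vv]$. Then $F-\mathrm{id}$ vanishes somewhere between $x$ and $Fx$. In both cases the itinerary is realized with period $|v|$, and it is realized by a point if $\xi$ is a point.

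Now let $|w|=N$. If $w^\infty$ is the itinerary of some $\xi\in\hat S$, put $\gamma_w=g_N(\xi)$. For a point, this is allowed by (P1). For a germ, it is allowed because $g_N(\xi)=\lim_{y\to\xi}G_w(f^Ny)$, and $f^Ny\in[w]$ for $y$ near $\xi$.

Otherwise put $\gamma_w=0$. By (P2), this is allowed unless $\emptyset\ne[w]\subset Y_w$. In that case $x\mapsto wx$ is a continuous strictly monotone self-map of the interval $[w]$. Either it has a fixed point, or its orbits converge monotonically to a fixed germ at an end of $[w]$. Both alternatives make $w^\infty$ the itinerary of an element of $\hat S$, a contradiction.

With these choices, $\Delta=1/\zeta_{\hat S}$. Part 1 follows from Theorem A, and part 2 from the Proposition applied to $BV_p$.

For part 3, assign each division point of Ruelle's finite partition to one adjacent interval. If the orbit of a periodic germ is never based at an endpoint of a partition interval, then its base point is periodic with the same itinerary. So $\hat S$ contains only finitely many germs, and it can be chosen to differ from $S$ by finitely many orbits.

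An orbit $\xi$ of least period $l$ contributes the factor $(1-z^lg_l(\xi))^{-1}$. Since $|g_l(\xi)|^i\le\sup|g_{li}|$ for all $i$, we have $|g_l(\xi)|\le\theta^l$. This proves part 3.

### Sharpness

We use a renewal construction of the type introduced by Gallavotti and Pollicott; see [PP, Ch. 10]. Let $f(x)$ equal $3x$, $2-3x$ and $3x-2$ on
$$X_1=[0,\tfrac13],\qquad X_0=(\tfrac13,\tfrac23),\qquad X_2=[\tfrac23,1],$$
respectively. Fix $0<t<1$. Put $\epsilon_k=t^k/k$ for $k\in\{2,4,8,\dots\}$, and $\epsilon_k=0$ for all other $k\ge0$. Then $\sum_k\epsilon_k<1$.

Let $E_k$ be the set of points whose first visit to $X_0$ is at time $k$. It is a union of $2^k$ intervals. Define
$$h=\sum_k\epsilon_k1_{E_k},\qquad g=1\text{ on }X_1\cup X_2,\qquad g=h\circ f\text{ on }X_0 .$$
Since $\operatorname{var}_p(h;X)\le\sum_k\epsilon_k2^{(k+1)/p}$, we have $g\in BV_p$ whenever $t\le2^{-1/p}$.

*The value of $\theta_*$.* Here $G_1=G_2=1$ and $G_0=h$. The function $h$ is constant on every cylinder whose word contains $0$. Hence $\Omega_n(h)=2^n\sup_{k\ge n}\epsilon_k$, and $\theta_*=2t$.

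*The value of $\theta_p$.* Clearly $\theta_1=1$. Suppose $w=v_0\,0v_1\cdots0v_l$, where $l\ge1$ and the $v_i$ are words in $\{1,2\}$. Then $W(w)\le\epsilon_{|v_1|}\cdots\epsilon_{|v_{l-1}|}$. For $q<\infty$, this gives
$$2^n\le\sum_{|w|=n}W(w)^q\le2^n+n2^n\sum_{l\ge1}\Big(\sum_k\epsilon_k^q\Big)^{l-1}.$$
Thus $\theta_p=2^{1/q}$ for every $p$.

*The zeta function.* The branches are full and expanding, and $\frac13,\frac23$ are not periodic. So periodic points correspond bijectively to periodic sequences. Sequences without $0$ have weight $1$. The others are cyclic concatenations of blocks $0v$, each of weight $\epsilon_{|v|}$. Therefore
$$\frac1{\zeta(z)}=(1-2z)\Big(1-z\sum_{k=2,4,8,\dots}\frac{(2tz)^k}{k}\Big).$$
By Hadamard's gap theorem, $|z|=1/(2t)$ is a natural boundary.

Taking $t=2^{-1/p}$ proves the first assertion of part 4. For the second, take $t=b/2$. The last factor is positive at $z=1$ and tends to $1-1/b<0$ as $z\uparrow1/b$, so it vanishes in between. ∎

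## 6. Proof of Theorem C

### A matrix weight

Let $V_j$ be the space of complex $j$-forms on $\mathbb R^d$ whose coefficients are polynomials of degree at most $k$. If $k=0$ we use only $j=0$; otherwise $0\le j\le d$. Let $J_x$ denote the Taylor polynomial of degree $k$ at $x$. Define
$$\mathbf g(y)P=J_{fy}\big(h_a\,\psi_a^*P\big)\qquad(y\in X_a,\ P\in V_j).$$
Bold letters refer to this weight, while $W$ still refers to $g$. For $j=0$, the associated operator is the *transfer operator on $k$-jets*. For $k=0$ we simply have $\mathbf g=g$.

At a point $y$, write $P=\sum_{i\le k}P_i(\cdot-y)$, where $P_i$ has homogeneous coefficients of degree $i$. Give $P_i$ its supremum norm over points and tangent vectors in the unit ball. Since $X$ is bounded, $\sum_i\|P_i\|$ is equivalent to a fixed Hilbert norm on $V_j$, uniformly in $y\in X$.

Use these coordinates at $y$ in the source and at $fy$ in the target. Then $\mathbf g(y)=g(y)T(y)$, where $T(y)$ is uniformly bounded and does not lower degree. For $k=0$ we take $T=1$. For $k\ge1$ the boundedness uses $\inf|g|>0$, and the diagonal block of degree $i$ is pullback by $D\psi_a(fy)$, which has norm at most $\kappa^i$.

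In a product of $n$ such matrices, the degree can rise at most $k$ times. Hence, for $n\ge1$,
$$|\mathbf g_n(y)P|\le Cn^k\,|g_n(y)|\sum_{i\le k}\kappa^{in}\|P_i\|,\tag{8}$$
where the components $P_i$ are taken at $y$.

### The bound on $\theta_*(\mathbf g)$

Let $|w|=n$, so that $\operatorname{diam}[w]\le\kappa^n\operatorname{diam}X$. If $w$ is a boundary word, (8) gives $\omega_w(\mathbf G_a)\le Cn^kW(w)$.

Otherwise the convex hull of $[w]$ is connected and misses $\partial Y_a$. So it is either disjoint from $Y_a$ or contained in $Y_a$. In the first case $\omega_w(\mathbf G_a)=0$. In the second case, for $x,y\in[w]$,
$$\big(\mathbf G_a(x)-\mathbf G_a(y)\big)P=J_x\varphi-J_y\varphi,\qquad \varphi=h_a\psi_a^*P\in C^s .$$
By Taylor's theorem, the component of degree $i$ at $x$ of this polynomial is $O(|x-y|^{s-i}|P|)$. Then (8) gives $\omega_w(\mathbf G_a)\le Cn^k\kappa^{sn}W(w)$.

Summing over $w$ and $a$ yields $\theta_*(\mathbf g)\le1/R$.

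### Periodic points

By contraction, each $N$-cylinder contains at most one fixed point of $f^N$. We use (P1) when there is one, and otherwise (P2) when it applies. The remaining words satisfy $\emptyset\ne[w]\subset Y_w$ and have no fixed point. Call them *exceptional*.

For such a word, take $x_0\in[w]$. Form the backward orbit $x_{l+1}=\psi_{a(l)}(x_l)$ by applying the branches of $w$ periodically, from last to first. Then $x_l\in Y_{a(l)}$ for every $l$. By contraction, $x_{mN+i}$ converges as $m\to\infty$ to a point $p_i\in\overline{Y_{a(i)}}$. These limits satisfy $p_{i+1}=\psi_{a(i)}(p_i)$ and $p_N=p_0$.

If every $p_i$ lay in $Y_{a(i)}$, then $p_0$ would be a fixed point of $f^N$ in $[w]$. So some $p_i$ lies in $\partial$. For $m\ge1$, the points $x_{mN+i}$ lie in $[w']$, where $w'$ is a cyclic permutation of $w$. Thus $w'$ is a boundary word.

Since $g$ is scalar and each $h_a$ is continuous, $g_N(x_l)$ converges to $\prod_{i<N}h_{a(i)}(p_i)$ as $l\to\infty$ through all integers. Therefore
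$$\lim_m|G_w(x_{mN})|\le W(w').$$
By (8), the weight $\mathbf g$ has an allowed value with $|\gamma_w|\le CN^kW(w')$. Each $w'$ arises from at most $N$ words. So the exceptional words contribute $O(\rho^N)$ for every $\rho>1/R$.

Omitting them multiplies $\Delta$ by a holomorphic function without zeros in $|z|<R$. Theorem A therefore shows that
$$\Delta_j(z)=\exp\Big(-\sum_N\frac{z^N}N\sum_{f^Nx=x}\operatorname{tr}_{V_j}\mathbf g_N(x)\Big)$$
is holomorphic in $|z|<R$, with zeros at the inverse eigenvalues. For $k=0$ this finishes the proof.

### The traces for $k\ge1$

Let $x\in[w]$ be fixed by $f^N$, and put $E=D\psi_w(x)$, so that $|E|\le\kappa^N$. Triangularity and the identity $\sum_{i\ge0}\operatorname{tr}\operatorname{Sym}^iE=\det(I-E)^{-1}$ give
$$\operatorname{tr}_{V_j}\mathbf g_N(x)=g_N(x)\operatorname{tr}(\wedge^jE)\sum_{i\le k}\operatorname{tr}\operatorname{Sym}^iE=g_N(x)\Big(\frac{\operatorname{tr}\wedge^jE}{\det(I-E)}+O(\kappa^{(k+1)N})\Big).$$
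Since $k+1\ge s$, the errors sum over $x$ to $O(\rho^N)$ for every $\rho>1/R$. Also $\sum_j(-1)^j\operatorname{tr}\wedge^jE=\det(I-E)$. Hence
$$\Delta^\flat=e^{F_1}\Delta_0,\qquad \frac1\zeta=e^{F_2}\prod_{j=0}^d\Delta_j^{(-1)^j},$$
with $F_1$ and $F_2$ holomorphic in $|z|<R$. ∎

## 7. Proofs of the corollaries

**Corollary 1.** Theorem C applies for every $s$, with the same $\kappa$. The cylinder of a boundary word is an interval whose closure contains some $c\in\partial$. So it contains some $\xi\in\{c,c^-,c^+\}$.

Each such $\xi$ lies in just one $n$-cylinder. Since $\log|g|$ is Lipschitz on each piece and the inverse branches contract, that cylinder satisfies $W(w)\le C|g_n(\xi)|$. Thus $\Theta_\partial\le\Lambda$. Let $s\to\infty$. ∎

**Corollary 2.** We use a volume argument; a similar boundary estimate is due to Buzzi (see [BC, §2]). Fix $l$. By compactness, there is $\delta\in(0,\varepsilon)$ such that each point of $\mathbb R^d$ is within $\delta$ of at most $m_l$ cylinders of length $l$.

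For each nonempty $n$-cylinder $[w]$, choose $x\in[w]$ with $g_n(x)\ge W(w)/2$. Let $Z_w$ be the image under $\psi_w$ of the ball of radius $\delta$ about $f^nx$. It is well defined because the branches contract. Since $\log h_a$ is Hölder, distortion is bounded, and
$$\operatorname{vol}Z_w\ge cW(w)$$
with $c>0$ independent of $w$.

A point $y$ lies in at most $|A|^l\,m_l^{n/l}$ of the sets $Z_w$ with $|w|=n$. Indeed, if $y\in Z_w$, then $y$ is within $\delta$ of the cylinder of the first $l$-block $b$ of $w$. This leaves at most $m_l$ choices for $b$. Given $b$, injectivity determines $\psi_b^{-1}y$, and we repeat with the next block.

All the $Z_w$ lie in a fixed bounded set. For boundary words, they lie within $O(\kappa^n)$ of $\partial$. Comparing volumes gives
$$\Theta\le m_l^{1/l},\qquad \Theta_\partial\le\kappa\, m_l^{1/l}.$$
Take the infimum over $l$ and use $\kappa\le\kappa^s$. ∎

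**Corollary 3.** For $|w|=n$, we have $\omega_w(G_a)\le C\eta^nW(w)$ if $w$ is not cut, and $\omega_w(G_a)\le CW(w)$ in any case. Hence $\theta_*\le\max(\eta\Theta,\Theta_{\rm cut})$.

If $\emptyset\ne[w]\subset Y_w$ and $x\in[w]$, then $w^ix\in X$ for every $i$. Since $X$ is closed, $w^\infty\in X$. So (P1) and (P2) cover all nonempty cylinders and give $\Delta=1/\zeta$. Apply Theorem A. ∎
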